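\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\vac}{|0\rangle}

\numberwithin{equation}{section}

\begin{document}
\title[Completeness of the Bethe ansatz by reduction modulo $2$]
{Completeness of the Bethe ansatz for the twisted Heisenberg chain by
reduction modulo $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the homogeneous spin-$\frac12$ Heisenberg chain of length $N$ with a
real twist angle $\theta$. We prove that its ordinary Bethe vectors form a
basis, for every $N$, unless $\sin\theta$ is an algebraic integer. The roots of
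each Bethe vector are pairwise distinct unless $\sin\theta$ is integral over
$\Z[1/N]$. In particular, if $\theta$ is a rational multiple of $\pi$ but not
an integer multiple of $\pi/2$, then no eigenvector comes from a singular
solution of the Bethe equations, and for odd $N$ none has repeated roots. The
proof rests on the fact that the chain is a system of free fermions in
characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}
The completeness problem for the Heisenberg chain, which goes back to Bethe
\cite{Bethe}, asks whether the Bethe vectors span the space of states. It is
the origin of the Kirillov--Reshetikhin conjectures and of the $Q$-systems,
which Kedem \cite{Kedem} placed in the theory of cluster algebras.

Two versions of the problem are well understood. The combinatorial version
counts the solutions predicted by the string hypothesis, and the count is
correct for all simple Lie algebras \cite{Kirillov,DFK}. The hypothesis itself,
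however, is not exact \cite{EKS}. The algebraic version replaces the Bethe
equations by a Wronskian equation, whose solutions do parametrize the spectrum
\cite{MTV1,MTV2,Tarasov,CLV}.

Neither version settles the original question. A solution of the Wronskian
equation may be singular, and then the Bethe vector has to be replaced by a
regularized limit \cite{AV,NW}. It might also have repeated roots, in violation
of the so-called Pauli principle. Deformation arguments exclude these
possibilities for generic values of the parameters \cite{TV}, but they do not
say which values are generic. At a given value the evidence has been numerical.
See \cite{HNS} for the untwisted chain with up to $14$ sites, and \cite{HHLT}
for twisted chains.

In this note we give an arithmetic criterion for the homogeneous chain with
twist $\theta$, valid for all lengths $N$ and all numbers of magnons
(Theorem \ref{main}). If $\sin\theta$ is not an algebraic integer, the Bethe
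vectors form a basis. If $\sin\theta$ is not integral over $\Z[1/N]$, the Pauli
principle holds as well. The first condition covers every rational multiple of
$\pi$ outside $\frac\pi2\Z$, and for odd $N$ so does the second
(Theorem \ref{rational}). Some exception is necessary, since for odd $N\geq3$
the Bethe ansatz is incomplete at $\theta=\pm\pi/2$. The untwisted chain is also
excluded, and we do not prove the conjecture of \cite{HNS} about it.

The idea is that the scattering factor $(x+1)/(x-1)$ equals $1$ in
characteristic $2$, so that the Bethe equations decouple as they do for the
$XX$-chain \cite{LSM}. This reasoning fails at the pole of the scattering
factor, which is exactly where singular solutions lie. We therefore apply it to
the Wronskian equation, which has no poles.

Section 2 fixes the notation and recalls the Wronskian equation. In Section 3 we
reduce this equation at a valuation, show that the Bethe vectors do not vanish,
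and prove the theorems.

\section{Background}
\subsection{The twisted Heisenberg chain and its Bethe vectors}
Let $N\geq1$ and $\cH=(\C^2)^{\otimes N}$, with the standard Hermitian product.
Write $e_1,e_2$ for the basis of $\C^2$, and $\vac=e_1^{\otimes N}$. The
subspace $\cH_m$ spanned by the basis tensors with $m$ factors $e_2$ has
dimension $\binom Nm$. Throughout, $0\leq m\leq N$.

Let $R(x)=x+\Pi$, where $\Pi$ permutes the factors of $\C^2\otimes\C^2$. With an
auxiliary copy of $\C^2$ labeled by $0$, the monodromy matrix and the transfer
matrix are
$$
R_{0N}(x)\cdots R_{01}(x)=
\begin{pmatrix}A(x)&B(x)\\ C(x)&D(x)\end{pmatrix},
\qquad t(x)=A(x)+\kappa D(x).
$$
We take $\kappa=e^{i\theta}$ with $\theta$ real, and we assume $\kappa\neq1$
until Section 4. The operators $t(x)$ preserve each $\cH_m$. They commute with
each other and with the twisted Heisenberg Hamiltonian. The operators $B(x)$
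also commute with each other. We refer to \cite{Faddeev} for these facts.

For a function $f$, put $f^\pm(x)=f(x\pm1)$. The eigenvalues of $A(x)$ and
$D(x)$ on $\vac$ are
$$
a(x)=(x+1)^N,\qquad d(x)=x^N.
$$
For a monic polynomial $Q(x)=\prod_{j=1}^m(x-x_j)$, set
$$
\Psi_Q=B(x_1)\cdots B(x_m)\vac\in\cH_m .
$$
This is a polynomial function of the coefficients of $Q$.

\begin{defn}
A Bethe polynomial is a monic polynomial $Q$ which divides $aQ^-+\kappa dQ^+$
and satisfies $Q(0)Q(-1)\neq0$. The vector $\Psi_Q$ is then called a Bethe
vector.
\end{defn}

We will see that no two roots of a Bethe polynomial differ by $1$. When the
roots are distinct, the divisibility is the system of Bethe equations
\begin{equation}\label{BAE}
\left(\frac{x_j+1}{x_j}\right)^N=\kappa\prod_{k\neq j}
\frac{x_j-x_k+1}{x_j-x_k-1},\qquad 1\leq j\leq m.
\end{equation}
The usual rapidities are $i(x_j+\frac12)$, so the excluded points $0,-1$ are the
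singular rapidities $\pm i/2$.

We use the standard formulas for the action of $A$ and $D$ \cite{Faddeev} in the
following form. For a finite set $X\subset\C$, let $Q_X$ be the monic polynomial
with set of simple roots $X$, and write $\Psi(X)=\Psi_{Q_X}$. If $x\notin X$ and
$Y=X\cup\{x\}$, then
\begin{equation}\label{action}
\begin{aligned}
A(x)\Psi(X)&=\sum_{y\in Y}\frac{a(y)Q_X(y-1)}{Q_Y'(y)}\,\Psi(Y\setminus y),\\
D(x)\Psi(X)&=\sum_{y\in Y}\frac{d(y)Q_X(y+1)}{Q_Y'(y)}\,\Psi(Y\setminus y).
\end{aligned}
\end{equation}

The transfer matrices are normal operators. Indeed, let
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ act on the
auxiliary space. Taking the adjoint of each operator entry of $R_{0j}(x)$ gives
$-JR_{0j}(-\bar x-1)J^{-1}$. Entries belonging to different sites commute, so
$A(x)^\dagger=(-1)^ND(-\bar x-1)$, and
\begin{equation}\label{normal}
t(x)^\dagger=(-1)^N\kappa^{-1}\,t(-\bar x-1).
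\end{equation}

\subsection{The Wronskian equation}
The material in this subsection is known \cite{PS,MTV2,Tarasov}. We include the
short proofs in our normalization. A \emph{Wronskian pair} is a pair $(P,Q)$ of
monic polynomials, of degrees $N-m$ and $m$, such that
\begin{equation}\label{W}
PQ^--\kappa P^-Q=(1-\kappa)x^N .
\end{equation}
The map $P\mapsto PQ^--\kappa P^-Q$ multiplies leading coefficients by
$1-\kappa$. It is therefore injective, and $Q$ determines $P$. Using \eqref{W}
and its shift to eliminate $d$ and $a$, one obtains Baxter's equation
\begin{equation}\label{TQ}
TQ=aQ^-+\kappa dQ^+,
\end{equation}
where
\begin{equation}\label{T}
(1-\kappa)T=P^+Q^--\kappa^2P^-Q^+ .
\end{equation}
This computation is valid over any commutative $\C$-algebra.

Let $\Lambda\subset\C$ be a ring containing $\kappa$ and $(1-\kappa)^{-1}$. Let
$\cA_\Lambda$ be the quotient of the polynomial ring over $\Lambda$ in the $N$
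non-leading coefficients of $P$ and $Q$ by the relations \eqref{W}.

\begin{lemma}\label{rank}
The $\Lambda$-module $\cA_\Lambda$ is free of rank $\binom Nm$.
\end{lemma}
\begin{proof}
Give degree $j$ to the coefficients of $x^{N-m-j}$ in $P$ and of $x^{m-j}$ in
$Q$. Let $c_j$ and $w_j$ be the coefficients of $x^{N-j}$ in $PQ$ and in
$(PQ^--\kappa P^-Q)/(1-\kappa)$. By the theory of symmetric polynomials, the
polynomial ring is a graded free module of rank $\binom Nm$ over
$\Lambda[c_1,\dots,c_N]$. Since $w_j-c_j$ has degree less than $j$, a
homogeneous basis is also a basis over the polynomial ring
$\Lambda[w_1,\dots,w_N]$. The relations are $w_1=\dots=w_N=0$.
\end{proof}

A Wronskian pair is called \emph{singular} if $Q(0)=Q(-1)=0$.

\begin{lemma}\label{pairs}
The Bethe polynomials of degree $m$ are exactly the second members of the
non-singular Wronskian pairs. Each of them is prime to its shifts $Q^\pm$.
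\end{lemma}
\begin{proof}
Let $(P,Q)$ be a Wronskian pair. A common root $y$ of $P$ and $Q$ would make the
left side of \eqref{W} vanish at both $y$ and $y+1$, so there is none. The
equation at $x=0$ then shows that $Q(0)=0$ if and only if $Q(-1)=0$. Thus, if the
pair is non-singular, $Q$ is a Bethe polynomial by \eqref{TQ}.

Conversely, let $Q$ be a Bethe polynomial. Suppose that $Q(y)=Q(y-1)=0$, and
choose such a $y$ with the largest real part. Then $Q(y+1)\neq0$, and the
divisibility gives $d(y)=0$, contrary to $Q(0)\neq0$. So $Q$ is prime to
$Q^\pm$, and there is a partial fraction decomposition
$$
g:=\frac{x^N}{QQ^-}=p+h_1+h_2^- ,
$$
where $p$ is a polynomial and $h_1,h_2$ are proper fractions with denominator
$Q$. The function
$$
g^++\kappa g=\frac{aQ^-+\kappa dQ^+}{Q^+QQ^-}
$$
has no poles at the roots of $Q$, so $h_2=-\kappa h_1$. As $\kappa\neq1$, there
is a polynomial $p_1$ with $p_1-\kappa p_1^-=p$. Then $f=p_1+h_1$ satisfies
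$f-\kappa f^-=g$, and the polynomial $P=(1-\kappa)fQ$ solves \eqref{W}.
Comparison of leading terms shows that it is monic of degree $N-m$.
\end{proof}

\begin{lemma}\label{unique}
For fixed $T$, any two polynomial solutions of \eqref{TQ} are linearly
dependent.
\end{lemma}
\begin{proof}
If $Q\neq0$ and $\widetilde Q$ are solutions, then
$w=Q\widetilde Q^--Q^-\widetilde Q$ satisfies $aw=\kappa dw^+$. The leading
coefficients force $w=0$. So the rational function $\widetilde Q/Q$ is periodic,
hence constant.
\end{proof}

\section{The Bethe ansatz modulo $2$}
\subsection{Valuations}
We use the following standard fact \cite[Corollary 5.22]{AM}. If $s\in\C$ is not
integral over a subring $\Lambda\subset\C$, there is a valuation ring $\cO$ of
the field $\C$ which contains $\Lambda$ and does not contain $s$.

Given $\cO$, let $v$ be its valuation, written additively, and let $\kk$ be its
residue field. From now on a bar denotes reduction to $\kk$. For $f\in\C[x]$,
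let $v(f)$ be the least valuation of a coefficient of $f$. Then
\begin{equation}\label{gauss}
\begin{gathered}
v(fg)=v(f)+v(g),\qquad v(f^\pm)=v(f),\\
v(f^+-f^-)\geq v(2)+v(f).
\end{gathered}
\end{equation}
The first equality is Gauss's lemma, and the inequality holds because
$(x+1)^j-(x-1)^j\in2\Z[x]$.

For non-zero polynomials write $f\sim g$ if $v(f-g)>v(g)$. This is an
equivalence relation, and $fh\sim gh$ if and only if $f\sim g$.

If $v(f)=0$, then up to a unit of $\cO$
$$
f=\prod_{y\in\cO}(x-y)\prod_{y\notin\cO}(1-x/y),
$$
where $y$ runs over the roots of $f$ with multiplicity. Hence the roots in $\cO$
reduce to the roots of $\bar f$, with multiplicity, and there are
$\deg f-\deg\bar f$ other roots.

\subsection{Reduction of the Wronskian equation}
Suppose that $\sin\theta\notin\cO$. Since $\sin\theta=(\kappa^2-1)/2i\kappa$,
either $v(\kappa)\neq0$, or
\begin{equation}\label{dyadic}
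v(\kappa)=0\quad\hbox{and}\quad v(1-\kappa^2)<v(2).
\end{equation}
In the second case $v(2)>0$, so $\kk$ has characteristic $2$. This is the case
which occurs for roots of unity. Put
$$
F=(x+1)^N+\kappa x^N .
$$
In characteristic $2$, $F=0$ is the Bethe equation for a single magnon. The
following lemma is the main step of the paper.

\begin{lemma}\label{key}
Assume \eqref{dyadic}. Then every Wronskian pair satisfies
\begin{equation}\label{factor}
(1+\kappa)P^+Q\sim F .
\end{equation}
The pair is non-singular. If $N$ is odd, the roots of $Q$ are simple.
\end{lemma}
\begin{proof}
Rewrite \eqref{T} and \eqref{TQ} as
\begin{align}
(1-\kappa)T&=(1-\kappa^2)P^+Q^+
 +P^+(Q^--Q^+)+\kappa^2(P^+-P^-)Q^+,\label{one}\\
TQ&=FQ^++a\,(Q^--Q^+).\label{two}
\end{align}
By \eqref{gauss}, the last two terms of \eqref{one} have valuation at least
$v(2)+v(P)+v(Q)$. By \eqref{dyadic}, this exceeds the valuation of the first
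term. Thus $T\sim(1+\kappa)P^+Q^+$. In \eqref{two} we have $v(a)=v(F)=0$, so
$TQ\sim FQ^+$. Combining the two relations and cancelling $Q^+$ gives
\eqref{factor}.

The polynomial $G=(1+\kappa)P^+Q$ therefore has degree $N$, valuation $0$ and
reduction $\bar F$. Since $\bar F(0)=1$, we have $Q(0)\neq0$.

Let $N$ be odd. Then $\bar F-x\bar F'=(x+1)^{N-1}$ and $\bar F(-1)\neq0$, so
$\bar F$ has simple roots. Its coefficient of $x^{N-1}$ is $1$, so
$\deg\bar F\geq N-1$. Consequently $G$ has at most one root outside $\cO$,
counted with multiplicity, and its other roots have distinct reductions. All
roots of $G$, and in particular those of $Q$, are simple.
\end{proof}

For the other case we need the equation satisfied by a repeated root. Let $y$ be
a multiple root of a Bethe polynomial $Q=\prod_k(x-x_k)$. By Lemma \ref{pairs},
$aQ^-$ and $dQ^+$ do not vanish at $y$. Their ratio equals $-\kappa$ to second
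order there, so its logarithmic derivative vanishes:
\begin{equation}\label{double}
\frac{N}{y(y+1)}=\sum_{k=1}^m\frac{2}{(y-x_k)^2-1}.
\end{equation}

\begin{lemma}\label{nonunit}
Assume $v(\kappa)\neq0$. Then every Wronskian pair is non-singular. If also
$v(N)=0$, the roots of $Q$ are simple.
\end{lemma}
\begin{proof}
The two terms on the left of \eqref{W} have different valuations, and
$v(1-\kappa)=\min(0,v(\kappa))$. Hence $v(P)+v(Q)=0$. As $P$ and $Q$ are monic,
both lie in $\cO[x]$. If $v(\kappa)>0$, then $\bar P\bar Q^-=x^N$ and all roots
of $Q$ reduce to $-1$. If $v(\kappa)<0$, then $\bar P^-\bar Q=x^N$ and all roots
of $Q$ reduce to $0$. In neither case can $0$ and $-1$ both be roots.

Moreover, for any root $y$ the right side of \eqref{double} lies in $\cO$. When
$v(N)=0$ the left side does not, so $y$ is simple.
\end{proof}

\subsection{The Bethe vectors}
We now show that a Bethe vector is a non-zero eigenvector, whether or not its
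roots are distinct.

\begin{lemma}\label{eigen}
Let $Q$ and $T$ be polynomials over a commutative $\C$-algebra which satisfy
\eqref{TQ}, with $Q$ monic. Then $t(x)\Psi_Q=T(x)\Psi_Q$.
\end{lemma}
\begin{proof}
Let first $Q=Q_X$ have generic roots, and divide with remainder:
$aQ^-+\kappa dQ^+=TQ+\sum_{s<m}r_sx^s$. By \eqref{action},
$$
t(x)\Psi_Q=T(x)\Psi_Q+\sum_{s<m}r_s\Phi_s,\qquad
\Phi_s=\sum_{y\in Y}\frac{y^s\,\Psi(Y\setminus y)}{Q_Y'(y)} .
$$
The function $\Phi_s$ is symmetric in the elements of $Y$ and has at most simple
poles along the diagonals, so it is a polynomial. The identity is therefore a
polynomial identity in $x$ and the coefficients of $Q$. We may specialize it to
the given $Q$, for which all $r_s$ vanish.
\end{proof}

Let $\omega:\cH\to\C$ be the sum of all coordinates. The quantity
$\omega(\Psi_Q)$ is a partial domain wall partition function, and the next
formula is a form of the determinant of Kostov \cite{Kostov}; see also
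\cite{FW}.

\begin{lemma}\label{determinant}
Let $Q$ be monic of degree $m$. Let $L_Q$ be the operator on polynomials of
degree less than $m$ which sends $\varphi$ to the remainder of
$a\varphi^--d\varphi$ modulo $Q$. Then $\omega(\Psi_Q)=\det L_Q$.
\end{lemma}
\begin{proof}
Both sides are polynomial in $Q$, so we may take $Q=Q_X$ with $X$ generic.
Evaluating at the points of $X$ and expanding in Vandermonde determinants gives
$$
\det L_Q=\frac{\det\big(a(x_j)(x_j-1)^s-d(x_j)x_j^s\big)}{\det(x_j^s)}
=\sum_{X=I\sqcup K}c(I,K),
$$
where $1\leq j\leq m$, $0\leq s<m$, and
$$
c(I,K)=\prod_{y\in I}\frac{a(y)Q_K(y-1)}{Q_K(y)}\ \prod_{y\in K}(-d(y)).
$$
We prove by induction on $m$ that this sum equals $\Omega(X):=\omega(\Psi(X))$.
Both are $1$ for $m=0$.

The vector $\xi=e_1-e_2$ has coordinate sum $0$. Hence applying $R_{0j}(x)$ to
$\xi$ in the auxiliary space, and then summing the coordinates at the site $j$,
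has the same effect as multiplying by $x$ and summing. It follows that
$\omega\circ(A(x)-B(x))=d(x)\,\omega$. With $Y=X\cup\{x\}$, formula
\eqref{action} now gives
\begin{equation}\label{recursion}
\Omega(Y)=\sum_{y\in Y}\frac{a(y)Q_X(y-1)}{Q_Y'(y)}\,\Omega(Y\setminus y)
-d(x)\,\Omega(X).
\end{equation}
Insert the induction hypothesis, and fix a decomposition $Y=I\sqcup K$. The
terms of the sum indexed by $y\in I$ and the pair $(I\setminus y,K)$ add up to
$$
c(I,K)\sum_{y\in I}\frac{Q_I(y-1)}{(y-x-1)Q_I'(y)}
=c(I,K)\left(1-\frac{Q_I(x)}{Q_I(x+1)}\right),
$$
by the residue theorem. If $x\in I$, this is $c(I,K)$. If $x\in K$, the last
term of \eqref{recursion} contributes in addition
$$
-d(x)\,c(I,K\setminus x)=c(I,K)\,\frac{Q_I(x)}{Q_I(x+1)},
$$
and the total is again $c(I,K)$.
\end{proof}

\begin{lemma}\label{nonzero}
If $Q$ is a Bethe polynomial, then $\Psi_Q\neq0$.
\end{lemma}
\begin{proof}
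By Lemma \ref{determinant}, it is enough to show that $L_Q$ is injective. Let
$L_Q\varphi=0$. Modulo $Q$ we have $aQ^-\equiv-\kappa dQ^+$, and $d$ is
invertible. Multiplying $a\varphi^--d\varphi$ by $Q^-$, we find that $Q$ divides
$Q^-\varphi+\kappa Q^+\varphi^-$.

Put $g=\varphi/(QQ^+)$, and write $g=h_1+h_2^+$ with $h_1,h_2$ proper fractions
with denominator $Q$. We have just seen that $g+\kappa g^-$ has no poles at the
roots of $Q$. So $h_1=-\kappa h_2$, and $g=h_2^+-\kappa h_2$. If $h_2\neq0$, it
vanishes at infinity to order at most $m$. The same is then true of $g$, because
$\kappa\neq1$. But $g$ vanishes there to order at least $m+1$. Hence $h_2=0$ and
$\varphi=0$.
\end{proof}

\subsection{The completeness theorem}

\begin{thm}\label{main}
Let $\theta$ be a real number such that $\sin\theta$ is not an algebraic
integer, and let $N\geq1$ and $0\leq m\leq N$.
\begin{enumerate}
\item There are exactly $\binom Nm$ Bethe polynomials of degree $m$. Their Bethe
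vectors form an orthogonal basis of $\cH_m$ consisting of eigenvectors of
$t(x)$.
\item If $\sin\theta$ is not integral over $\Z[1/N]$, all these polynomials have
simple roots.
\end{enumerate}
\end{thm}
\begin{proof}
Choose a valuation ring which does not contain $\sin\theta$. By Lemmas \ref{key}
and \ref{nonunit}, no Wronskian pair is singular. So by Lemma \ref{pairs} the
complex points of $\cA_\C$ correspond bijectively to the Bethe polynomials of
degree $m$.

We check that $\cA_\C$ is reduced. (This also follows from \eqref{normal} and
\cite{MTV2}; for the use of normality compare \cite{MTV1}.) A tangent vector at
$(P,Q)$ is a solution $(P+\epsilon P_1,Q+\epsilon Q_1)$ of \eqref{W} over
$\C[\epsilon]/(\epsilon^2)$, with $\deg P_1<N-m$ and $\deg Q_1<m$. Let
$T+\epsilon T_1$ and $\Psi_Q+\epsilon\Psi_1$ be the corresponding polynomial and
vector. Lemma \ref{eigen} gives
$$
(t(x)-T(x))\Psi_Q=0,\qquad (t(x)-T(x))\Psi_1=T_1(x)\Psi_Q .
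$$
Each $t(x)$ is diagonalizable by \eqref{normal}, and $\Psi_Q\neq0$ by Lemma
\ref{nonzero}. Therefore $T_1=0$. Then $Q_1$ solves \eqref{TQ} with the same $T$
as $Q$, so $Q_1=0$ by Lemma \ref{unique}, and hence $P_1=0$.

By Lemma \ref{rank} there are thus exactly $\binom Nm$ Bethe polynomials. Their
vectors are non-zero eigenvectors, and their eigenvalues $T$ are distinct by
Lemma \ref{unique}. As the $t(x)$ are normal, the vectors are orthogonal. This
proves (1).

For (2), choose the valuation ring to contain $1/N$ as well. Then $v(N)=0$, and
under \eqref{dyadic} this means that $N$ is odd. Lemmas \ref{key} and
\ref{nonunit} show that the roots are simple.
\end{proof}

For example, if $\sin\theta=3/5$, then the Bethe vectors form a basis for every
$N$, and their roots are distinct whenever $5$ does not divide $N$.

\subsection{Rational twists}
When $\kappa$ is a root of unity, the reduction also provides exact labels for
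the eigenvectors, in place of the Bethe integers of the string hypothesis.

\begin{thm}\label{rational}
Let $\kappa$ be a root of unity of order $r\notin\{1,2,4\}$.
\begin{enumerate}
\item For every $N$, the Bethe vectors form a basis of $\cH$.
\item If $N$ is odd, the roots of each Bethe polynomial are distinct.
\item Let $N$ be odd, let $r$ not be a power of $2$, and fix a valuation with
$v(2)>0$. Then $Q\mapsto\{1+1/\bar x_j\}$ is a bijection from the Bethe
polynomials of degree $m$ to the $m$-element subsets of
$\{z\in\kk: z^N=\bar\kappa\}$.
\item The roots are also distinct if $N\equiv2\pmod4$ and $r$ is divisible by
$4$ but is not a power of $2$.
\end{enumerate}
\end{thm}
\begin{proof}
The number $\sin\theta$ is not $0$ or $\pm1$, and its conjugates are cosines of
real angles. Its norm is therefore non-zero and less than $1$ in absolute value,
so it is not an algebraic integer. This gives (1). On the other hand
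$2\sin\theta$ is an algebraic integer. A valuation ring which omits $\sin\theta$
thus has $v(2)>0$, and contains $1/N$ for odd $N$. Hence $\sin\theta$ is not
integral over $\Z[1/N]$, which gives (2).

For the rest of the proof, $v(2)>0$ and $r$ is not a power of $2$. Then
$1\pm\kappa$ are units, and \eqref{dyadic} holds. By \eqref{factor}, the monic
polynomials $P,Q$ of a Wronskian pair lie in $\cO[x]$. We may reduce \eqref{one}
and \eqref{two} modulo $2\cO$ and cancel the monic polynomial $Q^+$, to get
\begin{equation}\label{congruence}
(1+\kappa)P^+Q\equiv F\pmod{2\cO[x]}.
\end{equation}
We also have
\begin{equation}\label{Fshift}
\bar F^++\bar\kappa\bar F=(1+\bar\kappa)^2x^N .
\end{equation}
Since $\bar F$ vanishes neither at $0$ nor at $-1$, it is prime to $\bar F^+$,
and the numbers $x_j$, $x_j+1$ and $x_j-x_k\pm1$ are all units. By
\eqref{congruence}, the numbers $z_j=1+1/x_j$ satisfy
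\begin{equation}\label{free}
z_j^N\equiv\kappa\pmod{2\cO}.
\end{equation}

(3) For odd $N$, the map $x\mapsto1+1/x$ identifies the $N$ simple roots of
$\bar F$ with the $N$th roots of $\bar\kappa$. So the map in (3) is well
defined. Both sets have $\binom Nm$ elements, and it suffices to prove
surjectivity. An $m$-element subset determines a factorization
$\bar F=(1+\bar\kappa)P_0^+Q_0$, with $P_0,Q_0\in\kk[x]$ monic and $\deg Q_0=m$.
Over $\kk$ the two shifts coincide, and \eqref{Fshift} says precisely that
$(P_0,Q_0)$ solves \eqref{W}. It is thus a $\kk$-point of $\cA_\cO$.

This algebra is free over $\cO$ by Lemma \ref{rank}. By going down, the maximal
ideal of the point contains a prime ideal which meets $\cO$ in $0$. The quotient
by this prime is a domain finite over $\cO$. It equals $\cO$, because $\cO$ is
integrally closed and its field of fractions is algebraically closed. So
$(P_0,Q_0)$ lifts to a Wronskian pair.

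(4) Let $\Lambda_0\subset\cO$ be the ring generated by all roots of unity of odd
order, localized at the prime given by $v$. It is unramified at $2$, so its
maximal ideal is $2\Lambda_0$. Write $\kappa=\zeta\kappa_0$, where $\kappa_0$
has odd order and $\zeta$ has order $2^e$ with $e\geq2$. The ring
$\Lambda=\Lambda_0[\zeta]$ is local, with maximal ideal generated by
$\varpi=\zeta-1$, and $v(2)=2^{e-1}v(\varpi)\geq2v(\varpi)$. Put
$S=\Lambda+2\cO$. This is a ring, and an element of $S$ which is a unit of $\cO$
is a unit of $S$.

As $N/2$ is odd, the polynomial $Z^{N/2}-\kappa$ splits over $\Lambda$, and its
roots have distinct reductions. So \eqref{free} implies $z_k^2\in S$, and
therefore
$$
x_k^2=(z_k^2-2z_k+1)^{-1}\in S\qquad\hbox{for all $k$}.
$$
Suppose that $y=x_j$ is a multiple root. Each unit $(y-x_k)^2-1$ lies in $S$.
Dividing \eqref{double} by $2$, we obtain $y^2+y\in S$. Hence $y\in S$ and
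$z_j\in S$. By \eqref{free}, $\kappa$ is congruent modulo $2\cO$ to a square in
$\Lambda$. The same is true of $\zeta$, since $\kappa_0$ is a square in
$\Lambda_0$. Write
$$
1+\varpi\equiv(s_0+\varpi s_1)^2\pmod{2\cO},\qquad
s_0\in\Lambda_0,\ s_1\in\Lambda .
$$
Then $\varpi\equiv s_0^2-1$ modulo $\varpi^2\cO$, so $v(s_0^2-1)=v(\varpi)$.
This is impossible, since no element of $\Lambda_0$ has valuation strictly
between $0$ and $v(2)$.
\end{proof}

\begin{remark}\label{sharp}
\upshape
The hypothesis on $\theta$ cannot be dropped. Let $N\geq2$ and
$\kappa^2=(-1)^N$, so that $\kappa=-1$ for even $N$ and $\kappa=\pm i$ for odd
$N$. Take $Q=x(x+1)$, the twisted analogue of the singular solution in
\cite{AV,NW}. The polar part of $x^N/(QQ^-)=x^{N-2}/(x^2-1)$ equals
$h-\kappa h^-$, where
$$
h=-\frac{\kappa^2}{2}\left(\frac1{x+1}+\frac{\kappa}{x}\right).
$$
As in the proof of Lemma \ref{pairs}, $Q$ then belongs to a Wronskian pair,
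which is singular. By Lemmas \ref{rank} and \ref{pairs} there are fewer than
$\binom N2$ Bethe polynomials of degree $2$, and the Bethe vectors do not span
$\cH_2$.
\end{remark}

\section{Conclusions}
For the homogeneous Heisenberg chain with a real twist, the Bethe vectors can
fail to form a basis only if $\sin\theta$ is an algebraic integer, whatever the
length. For odd length and every rational multiple $\theta$ of $\pi$ outside
$\frac\pi2\Z$, the Bethe ansatz is complete in its most literal sense: the
non-singular solutions of \eqref{BAE} with distinct roots give a basis of
eigenvectors.

The most important case which we have not reached is $\kappa=1$. Singular
solutions do occur there, and the question is whether the roots of a highest
weight eigenvector are always distinct \cite{HNS}. At $\kappa=\pm1$ the term
$(1-\kappa^2)P^+Q^+$ in \eqref{one} vanishes, and Baxter's equation modulo $2$
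does not detect a factor $(x-y)(x-y-1)$ of $Q$. Such factors are analogous to
the complete strings of the $XXZ$-chain at a root of unity \cite{FM}. Locating
them would require congruences modulo higher powers of $2$.

At rational twists, we have not proved that the roots are distinct for even $N$
beyond Theorem \ref{rational}(4). The difficulty is that $\bar F$ then has
multiple roots. It would also be interesting to know whether some reduction
plays a similar role for the generalized chains of \cite{Kedem}, whose sites
carry arbitrary Kirillov--Reshetikhin modules.

\end{document}
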